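\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Gin}{\operatorname{Gin}}
\newcommand{\ol}{\overline}
\newcommand{\cp}[2]{#1_{\langle #2\rangle}}

\begin{document}

\title[Completely $\Gm$-full ideals, one degree at a time]
{Completely $\Gm$-full ideals, \\ one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Harima and Watanabe
that complete $\Gm$-fullness and componentwise linearity are equivalent
for graded ideals of a polynomial ring over an infinite field.
\end{abstract}

\maketitle


\section{Introduction}

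Completely $\Gm$-full ideals, which go back to Watanabe \cite{W2},
are defined by a colon condition on successive hyperplane sections.
Componentwise linear ideals, which go back to Herzog and Hibi \cite{HH},
are defined by a condition on free resolutions.
Harima and Watanabe showed in \cite{HW1} that the two conditions agree
when the reverse lexicographic generic initial ideal is stable,
and in \cite{HW2} they removed this hypothesis.
Our aim is a simpler proof of their result, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{HW2}}]\label{main}
A graded ideal $I$ of $R=K[x_1,\ldots,x_n]$,
where $K$ is an infinite field of arbitrary characteristic,
is completely $\Gm$-full if and only if it is componentwise linear.
\end{theorem}

In \cite{HW1} and \cite{HW2} the two implications have separate proofs.
The ``if'' part \cite[Proposition 18]{HW1} rests on results of
Conca, De Negri and Rossi \cite{CDR}
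and on Watanabe's formula for the Betti numbers of an $\Gm$-full ideal \cite{W2}.
For the ``only if'' part, complete $\Gm$-fullness is turned into
a numerical condition on the so-called $t$-sequence.
This condition is transferred to the generic initial ideal $\Gin(I)$,
which is shown to be stable and to have as many generators as $I$.
A criterion of Nagel and R\"omer \cite{NR} then finishes the proof.

We use none of these results.
Let $\cp{I}{d}$ be the ideal generated by the forms of degree $d$ in $I$,
and let $z$ be a linear form.
Our starting point is that
\[
\Gm I:z=I
\quad\Longleftrightarrow\quad
(\cp{I}{d}:z)_d=I_d \ \text{ for all } d.
\]
So both properties in Theorem~\ref{main} can be tested
on one ideal $J=\cp{I}{d}$ at a time.
For such an ideal, either property forces the kernel of
$J/zJ\to (J+zR)/zR$ to lie in degree $d$, for a suitable $z$.
The kernel then splits off, and both implications follow from this one splitting.
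The tools needed are the Koszul complex, the long exact sequence of $\Tor$,
and the finiteness of the set of associated primes.

Several of the ingredients have precedents.
Theorem~\ref{step} below is, for ideals generated in one degree,
essentially the inductive step of the regularity criterion of
Bayer and Stillman \cite[Theorem 1.10]{BS}.
A closely related criterion is in Serre's letter appended to \cite{GS}.
We prove what we need directly, without local cohomology.
The splitting of $I/zI$ for an $\Gm$-full ideal appears in
\cite[Proposition 2.3]{AP}; see also \cite{GH}.
A linear form that suits all the ideals $\cp{I}{d}$ at once
is used in \cite[Section 2]{CDR} and in \cite[Proposition 18]{HW1}.
For other work relating componentwise linearity to sequences of linear forms,
see \cite{CHH} and \cite{Is}.
What we add is the observation that complete $\Gm$-fullness is
the Bayer--Stillman condition imposed on every $\cp{I}{d}$,
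and the elementary proof to which it leads.

Section 2 fixes the terminology.
Section 3 treats ideals generated in a single degree,
and Section 4 deduces Theorem~\ref{main}.


\section{Notation and definitions}

We write $R=K[x_1,\ldots,x_n]$, with every $x_i$ of degree one,
and $\Gm=(x_1,\ldots,x_n)$.
The field $K$ is infinite.
All modules are graded and finitely generated,
and $M_j$ is the part of $M$ of degree $j$.
As is implicit in the next definition, the ideal $I$ is proper.
Given a non-zero linear form $z$, a bar denotes the image in $\ol{R}=R/zR$,
which is a polynomial ring in $n-1$ variables.
A statement holds for a \emph{general} linear form
if it holds on a non-empty Zariski open subset of $R_1\setminus\{0\}$.

\begin{definition}[\cite{W2}, \cite{HW2}]\label{def:full}
For $n=0$, the zero ideal is called \emph{completely $\Gm$-full}.
For $n>0$, a graded ideal $I$ of $R$ is called \emph{completely $\Gm$-full} if,
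for a general linear form $z$, we have $\Gm I:z=I$
and the ideal $\ol{I}$ of $\ol{R}$ is completely $\Gm$-full.
\end{definition}

\begin{definition}[\cite{HH}]
An $R$-module $M$ is \emph{$d$-linear}, or has a $d$-linear resolution,
if $\Tor_i^R(M,K)$ is concentrated in degree $d+i$ for every $i$.
This includes $M=0$.
A graded ideal $I$ is \emph{componentwise linear}
if $\cp{I}{d}$ is $d$-linear for every $d\geq 0$.
\end{definition}

\begin{remark}\label{facts}
We recall three standard facts, together with the reasons for them.
They hold for every $n\geq 0$, so they also apply over $\ol{R}$.
\begin{enumerate}
\item
A module concentrated in degree $d$ is $d$-linear.
Indeed, it is a direct sum of copies of $K(-d)$,
and $K$ is resolved by the Koszul complex on $x_1,\ldots,x_n$.
\item
The socle $\Soc M=0:_M\Gm$ of a $d$-linear module $M$
is concentrated in degree $d$.
Indeed, the same Koszul complex gives $\Tor_n^R(M,K)\cong(\Soc M)(-n)$.
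\item
Let $z$ be a non-zero linear form.
A graded ideal $J$ is $d$-linear over $R$
if and only if $J/zJ$ is $d$-linear over $\ol{R}$.
Indeed, $z$ is a non-zero divisor on $R$ and on $J$,
so the minimal free resolution of $J$ reduces modulo $z$
to the minimal free resolution of $J/zJ$.
\end{enumerate}
\end{remark}


\section{A characterization of ideals with a linear resolution}

This section is devoted to the following statement.

\begin{theorem}\label{step}
Let $J$ be an ideal of $R$ generated by forms of degree $d$,
and let $z$ be a non-zero linear form.
Then {\rm (i)} and {\rm (ii)} below are equivalent.
\begin{enumerate}
\item[(i)]
$J$ is $d$-linear over $R$, and $(J:z)/J$ has finite length.
\item[(ii)]
$\ol{J}$ is $d$-linear over $\ol{R}$, and $(J:z)_d=J_d$.
\end{enumerate}
\end{theorem}

Put $N=J/zJ$ and $U=(J\cap zR)/zJ$.
The $\ol{R}$-module $N$ is generated in degree $d$,
and there is an exact sequence
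\begin{equation}\label{ses}
0\longrightarrow U\longrightarrow N\longrightarrow \ol{J}\longrightarrow 0.
\end{equation}
Since $J\cap zR=z(J:z)$, multiplication by $z$ gives isomorphisms
\begin{equation}\label{shift}
(J:z)_j/J_j\;\cong\;U_{j+1}\qquad\text{for all } j.
\end{equation}
One lemma serves for both directions.

\begin{lemma}\label{split}
Suppose that $U=U_d$.
Then $J$ is $d$-linear over $R$ if and only if $\ol{J}$ is $d$-linear over $\ol{R}$.
\end{lemma}

\begin{proof}
Choose a vector space $W$ with $N_d=U\oplus W$.
Then $W\oplus N_{d+1}\oplus N_{d+2}\oplus\cdots$
is a graded submodule of $N$ complementary to $U$.
Hence $N\cong U\oplus\ol{J}$.
As $U$ is $d$-linear by Remark~\ref{facts}~(1),
the module $N$ is $d$-linear if and only if $\ol{J}$ is.
Now apply Remark~\ref{facts}~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
(i) $\Rightarrow$ (ii):
By \eqref{shift}, $U$ has finite length.
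If $U\neq 0$, its non-zero part of highest degree lies in $\Soc N$.
By Remark~\ref{facts}~(3) and (2), $\Soc N$ is concentrated in degree $d$.
Since $N$ vanishes in degrees below $d$, we obtain $U=U_d$.
Thus $\ol{J}$ is $d$-linear by Lemma~\ref{split},
and $(J:z)_d=J_d$ by \eqref{shift}.

(ii) $\Rightarrow$ (i):
From \eqref{ses} we get the exact sequence
\[
\Tor_1^{\ol{R}}(\ol{J},K)\longrightarrow U/\ol{\Gm}U
\longrightarrow N/\ol{\Gm}N .
\]
Its left term is concentrated in degree $d+1$ and its right term in degree $d$.
So $U$ is generated by $U_d$ and $U_{d+1}$.
But $U_{d+1}=0$ by \eqref{shift}.
In particular the linear forms annihilate $U_d$, and again $U=U_d$.
Thus $J$ is $d$-linear by Lemma~\ref{split},
and $(J:z)/J$ has finite length by \eqref{shift}.
\end{proof}


\section{Proof of Main Theorem~\ref{main}}

Two lemmas allow us to apply Theorem~\ref{step} to all the ideals $\cp{I}{d}$.
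In both of them $I$ is a graded ideal of $R$ and $n>0$.

\begin{lemma}\label{degreewise}
A linear form $z$ satisfies $\Gm I:z=I$
if and only if $(\cp{I}{d}:z)_d=(\cp{I}{d})_d$ for every $d\geq 0$.
\end{lemma}

\begin{proof}
We have $(\Gm I)_{d+1}=R_1I_d=(\cp{I}{d})_{d+1}$.
Hence $(\Gm I:z)_d=(\cp{I}{d}:z)_d$, while $I_d=(\cp{I}{d})_d$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.5]{CDR}}]\label{general}
For a general linear form $z$,
all the modules $Q_d=(\cp{I}{d}:z)/\cp{I}{d}$, $d\geq 0$, have finite length.
\end{lemma}

\begin{proof}
Let $I$ be generated in degrees at most $e$.
The modules $R/\cp{I}{0},\ldots,R/\cp{I}{e}$
have finitely many associated primes other than $\Gm$,
and each of these meets $R_1$ in a proper subspace.
As $K$ is infinite, a general $z$ lies in none of them.
For $d\leq e$, an associated prime of $Q_d$ contains $z$
and is associated to $R/\cp{I}{d}$.
It must therefore be $\Gm$, and so $Q_d$ has finite length.
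For $d>e$, the ideals $\cp{I}{d}$ and $\cp{I}{e}$ agree in all degrees $\geq d$.
The same is then true of $Q_d$ and $Q_e$, so $Q_d$ has finite length too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We argue by induction on $n$.
For $n=0$ we have $I=0$, which has both properties.
Let $n>0$.
For any non-zero linear form $z$,
the image of $\cp{I}{d}$ in $\ol{R}$ is $\cp{(\ol{I})}{d}$.

Suppose that $I$ is completely $\Gm$-full.
Take $z$ such that $\Gm I:z=I$ and $\ol{I}$ is completely $\Gm$-full.
By induction $\ol{I}$ is componentwise linear.
Together with Lemma~\ref{degreewise}, this says that
every $J=\cp{I}{d}$ satisfies condition (ii) of Theorem~\ref{step}.
Hence every $\cp{I}{d}$ is $d$-linear, that is, $I$ is componentwise linear.

Conversely, suppose that $I$ is componentwise linear, and let $z$ be general.
By Lemma~\ref{general},
every $J=\cp{I}{d}$ satisfies condition (i) of Theorem~\ref{step},
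and hence condition (ii).
Therefore $\ol{I}$ is componentwise linear,
and $\Gm I:z=I$ by Lemma~\ref{degreewise}.
By induction $\ol{I}$ is completely $\Gm$-full, and so $I$ is as well.
\end{proof}

\begin{remark}\label{some}
The ``only if'' part used a single linear form at each step,
while the ``if'' part produced a non-empty open set of them.
So the proof also shows that Definition~\ref{def:full} describes the same ideals
if ``a general linear form'' is replaced by ``some non-zero linear form''.
\end{remark}

\begin{remark}
The assumption that $K$ is infinite entered only in Lemma~\ref{general}.
With the definition modified as in Remark~\ref{some},
the ``only if'' part therefore holds over every field, with the same proof.
The ``if'' part can fail over a finite field; see the example in \cite[Section 5]{HW2}.
\end{remark}


\end{document}
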